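\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\aB}{\mathcal{B}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aF}{\mathcal{F}}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aK}{\mathcal{K}}
\newcommand{\aN}{\mathcal{N}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aS}{\mathcal{S}}
\newcommand{\aV}{\mathcal{V}}
\newcommand{\aW}{\mathcal{W}}
\newcommand{\aX}{\mathcal{X}}
\newcommand{\aY}{\mathcal{Y}}
\newcommand{\aZ}{\mathcal{Z}}
\newcommand{\one}{\underline{1}}
\newcommand{\groth}{\mathbin{\textstyle\int}}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sd}{Sd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
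\newtheorem{notn}[equation]{Notation}

\begin{document}

\title{A Short Proof of the Inverse $K$-Theory Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mandell constructed a functor from $\Gamma$-spaces to permutative
categories that is inverse to $K$-theory on stable homotopy categories.
This paper gives a shorter proof of his theorem and of its non-completed
form, using a resolution of $\Gamma$-categories on which the unit is a
strict map.
\end{abstract}

\maketitle

\section{Introduction}

Segal \cite{Segal} associated to each small symmetric monoidal category a
$\Gamma$-space, and hence a connective spectrum, known as its $K$-theory.
Thomason \cite{ThomasonSym} proved that $K$-theory becomes an equivalence
once the stable equivalences are inverted on both sides. Mandell
\cite{Mandell} later found an explicit inverse, a functor $P$ from
$\Gamma$-spaces to permutative categories. The purpose of this paper is to
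simplify the proof that $P$ is an inverse.

We work with small permutative categories and strict maps, and we write
$K$ for the $K$-theory functor to $\Gamma$-spaces. A map of
$\Gamma$-spaces is a \term{stable equivalence} if the associated map of
spectra is one, and a map $f$ of permutative categories is a \term{stable
equivalence} if $Kf$ is one. In both settings the \term{stable homotopy
category} is the localization at these maps. We prove the following
theorem, which is \cite[1.3]{Mandell}.

\begin{thm}\label{main}
The functor $P$ takes stable equivalences of $\Gamma$-spaces to stable
equivalences of permutative categories. The functors induced by $P$ and
$K$ on the stable homotopy categories are inverse equivalences.
\end{thm}

The functors $K$ and $P$ come from functors $\aK$ and $\aP$ between
permutative categories and $\Gamma$-categories, which we review in
Section~\ref{secKP}. The difficulty in the theorem lies in comparing a
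$\Gamma$-category $\aX$ with $\aK\aP\aX$, because the evident inclusion of
the first in the second is only a lax map. Mandell checks the coherence of
this lax map and rectifies it by a comma construction $\aW\aX$ built from
$\aK\aP\aX$. He then proves two triangle identities, each up to a
structured natural transformation, and obtains the stable equivalence from
two diagram chases \cite[\S\S4--5]{Mandell}. Gurski, Johnson, and Osorno
\cite{GJO} follow this plan for $2$-categories. Arakawa's version for
relative categories \cite[\S1]{Arakawa}, which concerns special objects,
also constructs a lax unit and then rectifies it.

The proof here uses no lax maps of $\Gamma$-categories. For a finite set
$L$, let $\aV\aX(L)$ be the category of triples $(M,\lambda,x)$, where
$\lambda\colon M\to L$ is a map of finite sets and $x$ is an object of
$\aX(M)$. We can push $x$ forward to $L$, or we can restrict $x$ to the
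inverse images of the subsets of $L$. In Section~\ref{seccons} we see that
these operations are strict maps of $\Gamma$-categories
\begin{equation}\label{eqspan}
\aX\xleftarrow{\ \omega\ }\aV\aX\xrightarrow{\ \upsilon\ }\aK\aP\aX,
\end{equation}
and that $\omega$ is objectwise a left adjoint. In Section~\ref{secpf},
the maps $\lambda$ themselves form a natural transformation which shows
that $\aP\upsilon$ is a weak equivalence. This one transformation, which
need not respect any further structure, replaces both triangle identities,
and a single formula replaces the diagram chases. Along the way we recover
the non-completed theorem \cite[1.4]{Mandell}.

\begin{thm}\label{mainuncomp}
The functors $P$ and $K$ induce inverse equivalences between the
localization of special $\Gamma$-spaces at the objectwise weak equivalences
and the localization of permutative categories at the maps that are weak
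equivalences on nerves.
\end{thm}

Two ingredients are Mandell's, and we include them with proofs: the counit
$\aP\aK\aC\to\aC$, and the argument that computes $\aP\aX$ for special
$\aX$ (Theorem~\ref{thmspecial} below; compare \cite[5.3]{Mandell}). The
construction $\aV$ is the analogue for $\Gamma$-categories of the monoidal
envelope \cite[\S2.2.4]{Lurie}, and it is related to the constructions of
Street \cite{Street}. The last step of the proof is the usual argument for
recognizing an idempotent functor; compare \cite[Appendix~A]{BF}. What is
new is the use of $\aV$ to carry out the comparison. Apart from coherence
for permutative categories, we quote only the general facts listed in
Section~\ref{secgamma}.

\section{Review of $\Gamma$-categories}\label{secgamma}

This section fixes notation and states the results we take from the
literature.

\begin{notn}
We identify each finite totally ordered set with the set
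$\underline{m}=\{1,\dotsc,m\}$ of the same size by the unique
order-preserving bijection. Subsets carry the induced order, and disjoint
unions carry the concatenated order. Let $\aN$ be the category of these
sets and all maps, order-preserving or not. Let $\aF$ be the category of
these sets and all partially defined maps. Adjoining a base point to
receive the undefined values identifies $\aF$ with the usual skeleton of
finite based sets.
\end{notn}

A functor is a \term{weak equivalence} if its nerve is one. A natural
transformation gives a homotopy on nerves, and so a functor with an adjoint
is a weak equivalence.

\begin{defn}
A \term{$\Gamma$-space} or \term{$\Gamma$-category} is a functor $\aX$ from
$\aF$ to simplicial sets or to small categories, respectively, such that
$\aX(\emptyset)=*$. The maps are the strict natural transformations, and
the \term{weak equivalences} are the objectwise ones. We call $\aX$
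\term{special} if for every $M$ the partial maps $M\to\one$ defined at just
one element induce a weak equivalence $\aX(M)\to\aX(\one)^{M}$.
\end{defn}

Being special is invariant under weak equivalence. A map between special
objects is a weak equivalence as soon as it is one at $\one$.

We write $\phi_{*}$ for $\aX(\phi)$, and we call the image of
$\aX(\emptyset)$ in $\aX(M)$ the \term{base object}. For $x$ an object or
morphism of $\aX(M)$ and $S\subset M$, the \term{restriction} $x|S$ is the
image of $x$ under the partial identity map $M\to S$. Restriction is
transitive. For $\phi\colon M\to L$ in $\aF$ and $I\subset L$,
functoriality gives
\begin{equation}\label{eqres}
(\phi_{*}x)|I=\phi_{*}(x|\phi^{-1}I),
\end{equation}
where on the right, as often below, we keep the name $\phi$ for the
restricted map $\phi^{-1}I\to I$.

For a functor $F$ from a small category $\aI$ to small categories, the
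Grothendieck construction $\aI\groth F$ has objects $(i,x)$ with $x$ in
$F(i)$. A map $(i,x)\to(j,y)$ is a pair $(\phi,g)$ with
$\phi\colon i\to j$ and $g\colon\phi_{*}x\to y$, and composition is given by
$(\psi,h)\circ(\phi,g)=(\psi\phi,h\circ\psi_{*}g)$. By
\cite[1.2]{ThomasonHocolim}, its nerve is naturally weakly equivalent to
the homotopy colimit of the nerves of the $F(i)$. We need only the
following consequence.

\begin{prop}[Thomason]\label{prophocolim}
An objectwise weak equivalence $F\to G$ induces a weak equivalence
$\aI\groth F\to\aI\groth G$.
\end{prop}

Let $N$ denote the nerve, $c$ its left adjoint, and $\Sd$ the subdivision
functor, normalized so that $\Sd *=*$. Put $\aS=c\Sd^{2}$. The next
result is from \cite{FritschLatch,ThomasonCat}.

\begin{prop}[Fritsch--Latch, Thomason]\label{propS}
For simplicial sets $X$ and small categories $\aC$ there are natural weak
equivalences
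\[
X\longleftarrow\Sd^{2}X\longrightarrow N\aS X
\qquad\text{and}\qquad
\aS N\aC\longrightarrow\aC.
\]
\end{prop}

Applied objectwise, $N$ and $\aS$ therefore preserve weak equivalences and
special objects. They induce inverse equivalences between the
localizations of $\Gamma$-spaces and of $\Gamma$-categories at the weak
equivalences. We call these the \term{strict homotopy categories} and write
$[-,-]$ for maps in either one. By \cite[\S5]{BF}, the stable homotopy
theory of $\Gamma$-spaces is a localization of the strict one, and its
local objects are the special $Z$ for which the monoid $\pi_{0}Z(\one)$ is
a group. In particular, we have the following criterion.

\begin{prop}[Bousfield--Friedlander]\label{propBF}
A map of $\Gamma$-spaces $X\to Y$ is a stable equivalence if
$[Y,Z]\to[X,Z]$ is a bijection for every special $Z$.
\end{prop}

\section{Review of the functors $K$ and $P$}\label{secKP}

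This section recalls the two functors of Theorem~\ref{main}, as defined in
\cite[\S\S3--4]{Mandell}. We write $\otimes$, $u$, and $\gamma$ for the
product, unit, and symmetry of a permutative category $\aC$.

\begin{cons}\label{consK}
An object $x$ of $\aK\aC(M)$ consists of objects $x_{I}$ of $\aC$ for
$I\subset M$, with $x_{\emptyset}=u$, and maps
$f_{I,J}\colon x_{I\cup J}\to x_{I}\otimes x_{J}$ for disjoint $I$ and $J$,
subject to
\[
f_{\emptyset,J}=\id,\qquad
f_{I,J}=\gamma\circ f_{J,I},\qquad
(f_{H,I}\otimes\id)\circ f_{H\cup I,J}=(\id\otimes f_{I,J})\circ f_{H,I\cup J}.
\]
A morphism is a family of maps $h_{I}\colon x_{I}\to x'_{I}$ that commutes
with the $f_{I,J}$ and has $h_{\emptyset}=\id$. A partial map $\phi$ acts
by taking inverse images of all indices, so that
$(\phi_{*}x)_{I}=x_{\phi^{-1}I}$. Let $K\aC=N\aK\aC$.
\end{cons}

For disjoint sets $I_{1},\dotsc,I_{k}$ with union $I$, iteration gives a
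\term{splitting map} $x_{I}\to x_{I_{1}}\otimes\dotsb\otimes x_{I_{k}}$,
natural in $x$. As for a cocommutative comonoid, the three axioms make the
splitting maps compatible with omitting empty pieces, with permuting the
pieces, and with splitting the pieces further. We identify $\aK\aC(\one)$
with $\aC$.

\begin{prop}\label{propK}
The $\Gamma$-category $\aK\aC$ is special, and $\aK$ preserves weak
equivalences.
\end{prop}

\begin{proof}
For $y$ in $\aC^{M}$, let $q(y)_{I}=\bigotimes_{i\in I}y_{i}$, with the
shuffle isomorphisms as structure maps. A family of maps
$x_{\{i\}}\to y_{i}$ extends uniquely to a map $x\to q(y)$: the component
at $I$ splits $I$ into its points and then applies the given maps. Thus
$q$ is right adjoint to $\aK\aC(M)\to\aC^{M}$. This proves the first
statement, and the second follows.
\end{proof}

Segal's original functor uses the full subcategory of $\aK\aC(M)$ on which
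the $f_{I,J}$ are invertible. The adjunction above restricts to an
equivalence between that subcategory and $\aC^{M}$. The inclusion is
therefore a natural weak equivalence, and our theorems for $K$ apply to
Segal's functor as well.

\begin{cons}\label{consP}
The objects of the category $\aA$ are the lists
$\vec M=(M_{1},\dotsc,M_{r})$ of nonempty sets in $\aN$, for $r\geq0$. A
map $\phi\colon\vec M\to\vec L$ is a map of sets
$\coprod M_{i}\to\coprod L_{j}$ such that each $\phi^{-1}L_{j}$ meets at
most one $M_{i}$. For a $\Gamma$-category $\aX$, define a functor $A\aX$ on
$\aA$ by
\[
A\aX(\vec M)=\aX(M_{1})\times\dotsb\times\aX(M_{r}).
\]
The $j$-th entry of $\phi_{*}(x^{1},\dotsc,x^{r})$ is
$\phi_{*}(x^{i}|\phi^{-1}L_{j})$ if $\phi^{-1}L_{j}$ meets $M_{i}$, and it
is the base object if $\phi^{-1}L_{j}$ is empty. Let
\[
\aP\aX=\aA\groth A\aX\qquad\text{and}\qquad P=\aP\circ\aS.
\]
The category $\aP\aX$ is permutative, naturally in $\aX$. Its product is
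concatenation, its unit is the empty list, and its symmetry is
$(\phi,\id)$ for $\phi$ the interchange of two lists.
\end{cons}

By Proposition~\ref{prophocolim}, $\aP$ preserves weak equivalences.

We write $\langle M,x\rangle$ for the one-term list in $\aP\aX$ given by
$x$ in $\aX(M)$, and we read this as the empty list when $M$ is empty. We
call a map in $\aP\aX$ \term{canonical} if it has the form $(\phi,\id)$.
The symmetries are canonical, and so are composites and products of
canonical maps. A diagram of canonical maps commutes whenever the
underlying diagram of sets does.

\section{Construction of the comparison maps}\label{seccons}

In this section we construct the counit $\alpha\colon\aP\aK\aC\to\aC$ and
the two maps in~\eqref{eqspan}. The counit is that of \cite[\S4]{Mandell}.

\begin{cons}\label{consalpha}
For $x=(x^{1},\dotsc,x^{r})$ an object or morphism of $A\aK\aC(\vec M)$,
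let $\alpha(x)=\bigotimes_{i}x^{i}_{M_{i}}$. For an object $x$ and a map
$\phi\colon\vec M\to\vec L$ in $\aA$, splitting and then permuting gives a
map
\[
\alpha_{\phi}\colon\alpha(x)\longrightarrow
\bigotimes_{i}\bigotimes_{j}x^{i}_{M_{i}\cap\phi^{-1}L_{j}}
\cong\bigotimes_{j}\bigotimes_{i}x^{i}_{M_{i}\cap\phi^{-1}L_{j}}
=\alpha(\phi_{*}x).
\]
The last equality holds because for each $j$ at most one of the sets
$M_{i}\cap\phi^{-1}L_{j}$ is nonempty. Define
$\alpha(\phi,g)=\alpha(g)\circ\alpha_{\phi}$.
\end{cons}

The map $\alpha_{\phi}$ is natural in $x$, and $\alpha_{\id}=\id$. We also
have $\alpha_{\psi}\circ\alpha_{\phi}=\alpha_{\psi\phi}$, since both sides
split the $M_{i}$ into the same nonempty pieces and put these in the same
order. Hence $\alpha$ is a functor. It takes concatenation to $\otimes$
and the empty list to $u$. When $\phi$ interchanges two lists, no set is
split and $\alpha_{\phi}=\gamma$. Thus $\alpha$ is a strict map of
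permutative categories, and the formulas are natural in $\aC$.

We now come to the resolution, whose definition involves neither $\aK$ nor
$\aP$.

\begin{cons}\label{consV}
For a $\Gamma$-category $\aX$, let $\aV\aX(L)=(\aN/L)\groth\aX$. An object
is a triple $(M,\lambda,x)$ with $\lambda\colon M\to L$ in $\aN$ and $x$ in
$\aX(M)$. A map to $(M',\lambda',x')$ is a pair $(\chi,h)$ with
$\chi\colon M\to M'$, $\lambda'\chi=\lambda$, and $h\colon\chi_{*}x\to x'$.
For a partial map $\psi\colon L\to L'$, let
\[
\psi_{*}(M,\lambda,x)=(S,\psi\lambda,x|S),\qquad
\psi_{*}(\chi,h)=(\chi,h|S'),
\]
where $S\subset M$ and $S'\subset M'$ are the domains of $\psi\lambda$ and
$\psi\lambda'$.
\end{cons}

Since $\chi^{-1}S'=S$, formula~\eqref{eqres} shows that $\psi_{*}$ is a
functor. Transitivity of restriction gives
$\psi'_{*}\psi_{*}=(\psi'\psi)_{*}$, and $\aV\aX(\emptyset)=*$. So $\aV\aX$
is a $\Gamma$-category, functorially in $\aX$.

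Define $\omega\colon\aV\aX(L)\to\aX(L)$ by
\[
\omega(M,\lambda,x)=\lambda_{*}x,\qquad\omega(\chi,h)=\lambda'_{*}h.
\]
This commutes with $\psi_{*}$ because
$(\psi\lambda)_{*}(x|S)=\psi_{*}\lambda_{*}x$. A map from $(M,\lambda,x)$
to $(L,\id,y)$ is just a map $\lambda_{*}x\to y$, and so
$y\mapsto(L,\id,y)$ is right adjoint to $\omega$.

Define $\upsilon\colon\aV\aX(L)\to\aK\aP\aX(L)$ by
\[
\upsilon(M,\lambda,x)_{I}=\langle\lambda^{-1}I,\ x|\lambda^{-1}I\rangle,
\qquad
\upsilon(\chi,h)_{I}=(\chi,\ h|\lambda'^{-1}I),
\]
taking $f_{I,J}$ to be the canonical map over the evident bijection
\[
\lambda^{-1}(I\cup J)\longrightarrow\lambda^{-1}I\amalg\lambda^{-1}J.
\]
The three axioms of Construction~\ref{consK} are then equations between
canonical maps, and they hold on underlying sets. The maps
$\upsilon(\chi,h)_{I}$ commute with the $f_{I,J}$, since both composites
consist of the map
$\chi\colon\lambda^{-1}(I\cup J)\to\lambda'^{-1}I\amalg\lambda'^{-1}J$
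together with the restrictions of $h$ to $\lambda'^{-1}I$ and
$\lambda'^{-1}J$. They respect composition by~\eqref{eqres}. Finally, each
formula depends on its indexing sets only through their inverse images, and
\[
(\psi\lambda)^{-1}I=\lambda^{-1}(\psi^{-1}I).
\]
Therefore $\upsilon\psi_{*}=\psi_{*}\upsilon$. We have proved the following
theorem.

\begin{thm}\label{thmV}
The functors $\omega$ and $\upsilon$ define maps of $\Gamma$-categories
$\aV\aX\to\aX$ and $\aV\aX\to\aK\aP\aX$, natural in $\aX$. The map $\omega$
is a weak equivalence.
\end{thm}

\section{Proof of Theorems~\ref{main} and~\ref{mainuncomp}}\label{secpf}

This section proves two facts about $\upsilon$: it is a weak equivalence
when $\aX$ is special, and it always becomes one after applying $\aP$. The
theorems of the introduction follow formally.

\begin{thm}\label{thmspecial}
For special $\aX$, the map $\upsilon\colon\aV\aX\to\aK\aP\aX$ is a weak
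equivalence.
\end{thm}

\begin{proof}
The source and target are special by Theorem~\ref{thmV} and
Proposition~\ref{propK}, so we need only consider $\upsilon$ at $\one$. Let
$\aB$ be the Grothendieck construction of the functor
$\vec M\mapsto\aX(\coprod M_{i})$ on $\aA$. Then $\upsilon$ at $\one$
factors as
\[
\aN\groth\aX\longrightarrow\aB\longrightarrow\aA\groth A\aX=\aP\aX.
\]
The first functor regards a set $M$ as a list of length at most one. Every
map of sets $M\to\coprod L_{j}$ is a map in $\aA$ from this list to
$\vec L$, and so the functor has the right adjoint
$(\vec L,y)\mapsto(\coprod L_{j},y)$. The second functor is induced by the
restriction maps $\aX(\coprod M_{i})\to\prod\aX(M_{i})$. These are natural
in $\vec M$ by~\eqref{eqres}, and they are weak equivalences because $\aX$
is special. Proposition~\ref{prophocolim} completes the proof.
\end{proof}

Take $\aX=\aK\aC$. At $\one$, the functors $\alpha\circ\upsilon$ and
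$\omega$ from $\aV\aK\aC(\one)$ to $\aC$ are equal: both send
$(M,\lambda,x)$ to $x_{M}$ and $(\chi,h)$ to $h_{M'}$. This gives the
following corollary.

\begin{cor}\label{coralpha}
For every permutative category $\aC$, the counit
$\alpha\colon\aP\aK\aC\to\aC$ is a weak equivalence.
\end{cor}

\begin{lem}\label{lemPu}
For every $\Gamma$-category $\aX$, the map
$\aP\upsilon\colon\aP\aV\aX\to\aP\aK\aP\aX$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $F=\alpha\circ\aP\upsilon\colon\aP\aV\aX\to\aP\aX$. Since $\alpha$ and
$\aP\omega$ are weak equivalences, it is enough to give a natural
transformation $\tau\colon F\to\aP\omega$. An object $p$ of $\aP\aV\aX$ is
a list of objects $(M_{i},\lambda_{i},x^{i})$ of the categories
$\aV\aX(L_{i})$, and
\[
F(p)=\bigotimes_{i}\langle M_{i},x^{i}\rangle,\qquad
\aP\omega(p)=\bigotimes_{i}\langle L_{i},\lambda_{i*}x^{i}\rangle.
\]
Let $\tau_{p}$ be the canonical map over $\lambda=\coprod\lambda_{i}$.

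Every map in $\aP\aV\aX$ factors as $(\id,g)\circ(\phi,\id)$, and we check
naturality for each factor. For $\phi\colon\vec L\to\vec L'$, the map
$F(\phi,\id)$ is built from symmetries and the structure maps $f_{I,J}$ of
$\upsilon$. It is therefore the canonical map over the evident bijection
$\coprod_{i}M_{i}\to\coprod_{j}(\phi\lambda)^{-1}L'_{j}$. The naturality
square thus consists of canonical maps, and both composites lie over
$\phi\lambda$. The map $(\id,g)$ is a product of maps between one-term
lists, so we may assume that $g$ is a single map
$(\chi,h)\colon(M,\lambda,x)\to(M',\lambda',x')$. Naturality is then the
equation
\[
(\lambda',\id)\circ(\chi,h)=(\lambda,\lambda'_{*}h)
=(\id,\lambda'_{*}h)\circ(\lambda,\id).\qedhere
\]
\end{proof}

\begin{thm}\label{thmstable}
For every $\Gamma$-category $\aX$, the nerve of
$\upsilon\colon\aV\aX\to\aK\aP\aX$ is a stable equivalence.
\end{thm}

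\begin{proof}
The functors $\aV$ and $T=\aK\aP$ preserve weak equivalences. They
therefore pass to the strict homotopy category, where
$\eta=\upsilon\circ\omega^{-1}$ is a natural transformation from the
identity to $T$. Let $\aZ$ be special. By Theorem~\ref{thmspecial},
$\eta_{\aZ}$ is invertible, and so every $g$ in $[\aY,\aZ]$ satisfies
\[
g=\eta_{\aZ}^{-1}\circ Tg\circ\eta_{\aY}.
\]
For $\aY=\aX$, this says that
$\eta_{\aX}^{*}\colon[T\aX,\aZ]\to[\aX,\aZ]$ is surjective. For
$\aY=T\aX$, it says that $g$ is determined by $Tg$. By Lemma~\ref{lemPu},
$T\eta_{\aX}$ is invertible, so that
$Tg=T(g\circ\eta_{\aX})\circ(T\eta_{\aX})^{-1}$ is determined by
$g\circ\eta_{\aX}$. Hence $\eta_{\aX}^{*}$ is bijective, and so is
$\upsilon^{*}$. Now apply Propositions~\ref{propS} and~\ref{propBF}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainuncomp}]
For a permutative category $\aC$, Proposition~\ref{propS} and
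Corollary~\ref{coralpha} give natural strict maps
\[
PK\aC=\aP\aS N\aK\aC\longrightarrow\aP\aK\aC\xrightarrow{\ \alpha\ }\aC
\]
that are weak equivalences, and hence stable equivalences by
Proposition~\ref{propK}. For a $\Gamma$-space $X$, we have natural maps
\[
X\longleftarrow\Sd^{2}X\longrightarrow N\aS X
\xleftarrow{\ N\omega\ }N\aV\aS X
\xrightarrow{\ N\upsilon\ }N\aK\aP\aS X=KPX.
\]
The first three are weak equivalences, and the last is a stable equivalence
by Theorem~\ref{thmstable}.

If $f$ is a stable equivalence of $\Gamma$-spaces, the second chain shows
that $KPf$ is a stable equivalence, which means that $Pf$ is one. The
functor $K$ preserves stable equivalences by definition. Both functors thus
pass to the stable homotopy categories, where the two chains become natural
isomorphisms $PK\cong\id$ and $\id\cong KP$. This proves
Theorem~\ref{main}.

The functors $P$ and $K$ also preserve weak equivalences, and $K$ takes
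special values. When $X$ is special, Theorem~\ref{thmspecial} shows that
the second chain consists of weak equivalences between special
$\Gamma$-spaces. The same two chains therefore prove
Theorem~\ref{mainuncomp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arakawa}
K.~Arakawa, \emph{Monoidal relative categories model monoidal
$\infty$-categories}, arXiv:2504.20606, 2025.

\bibitem{BF}
A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of
$\Gamma$-spaces, spectra, and bisimplicial sets}, Geometric applications of
homotopy theory II, Lecture Notes in Math., vol.~658, Springer, 1978,
pp.~80--130.

\bibitem{FritschLatch}
R.~Fritsch and D.~M. Latch, \emph{Homotopy inverses for nerve}, Math. Z.
\textbf{177} (1981), 147--179.

\bibitem{GJO}
N.~Gurski, N.~Johnson, and A.~M. Osorno, \emph{$K$-theory for
$2$-categories}, Adv. Math. \textbf{322} (2017), 378--472.

\bibitem{Lurie}
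J.~Lurie, \emph{Higher algebra}, book manuscript, 2017.

\bibitem{Mandell}
M.~A. Mandell, \emph{An inverse $K$-theory functor}, Doc. Math.
\textbf{15} (2010), 765--791.

\bibitem{Segal}
G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13}
(1974), 293--312.

\bibitem{Street}
R.~Street, \emph{Two constructions on lax functors}, Cahiers Topologie
G\'eom. Diff\'erentielle \textbf{13} (1972), 217--264.

\bibitem{ThomasonHocolim}
R.~W. Thomason, \emph{Homotopy colimits in the category of small
categories}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979),
91--109.

\bibitem{ThomasonCat}
R.~W. Thomason, \emph{Cat as a closed model category}, Cahiers Topologie
G\'eom. Diff\'erentielle \textbf{21} (1980), 305--324.

\bibitem{ThomasonSym}
R.~W. Thomason, \emph{Symmetric monoidal categories model all connective
spectra}, Theory Appl. Categ. \textbf{1} (1995), 78--118.

\end{thebibliography}

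\end{document}
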